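\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Sch}[2]{\lVert #1\rVert_{\mathfrak{S}^{#2}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\w}{\mathrm{w}}
\DeclareMathOperator{\supp}{supp}

\title{\scshape A short proof of the fermionic\\ semiclassical $L^p$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nguyen's $L^p$ bounds for the densities of spectral clusters and microlocalized quasimodes of Schr\"odinger operators with confining potentials. The bulk and the turning points are treated together, by one kernel estimate for the propagator between two momentum cutoffs lying in a narrow cone. The argument also removes the logarithmic loss at turning points, and the optimality of the Schatten exponent in the bulk is obtained without a flatness assumption.
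\end{abstract}

\tableofcontents

\section{Introduction}

This note is about how much an orthonormal family of eigenfunctions of
\[
P:=-h^2\Delta+V,\qquad p(x,\xi):=|\xi|^2+V(x),
\]
can pile up in space as $h\to0$. The potential $V\in\mathcal C^\infty(\R^d,\R)$ is \emph{confining}: for some $k\geq1$, each of its derivatives is $\OO(\jap{x}^k)$, and $V(x)\geq c\jap{x}^k$ for large $|x|$. A system of free fermions is described by an operator $\gamma=\sum_j\lambda_j|u_j\rangle\langle u_j|\geq0$, whose density is $\rho_\gamma=\sum_j\lambda_j|u_j|^2$. When $\gamma$ lives in the range of
\[
\Pi_{E,h}:=\one(|P-E|\leq h),
\]
one looks for bounds $\norm{\rho_\gamma}_{L^{q/2}}\leq Ch^{-2s}\Sch{\gamma}{\alpha}$, where $\mathfrak S^\alpha$ is the Schatten class. The exponent $s$ is dictated by a single function. A value $\alpha>1$ expresses the gain due to orthogonality.

For one function, such bounds are due to Sogge \cite{So} on compact manifolds, and to Koch and Tataru \cite{KoT} and Koch, Tataru and Zworski \cite{KTZ} in the presence of a potential. Frank and Sabin \cite{FS2} extended Sogge's bounds to orthonormal systems; see \cite{CNS} for nonsmooth metrics. Nguyen \cite{Ng} did the same for confining potentials, and it is the two main theorems of \cite{Ng} that we prove again here.

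We first recall the exponents. For $2\leq q\leq\infty$ we always write
\[
\frac1r:=\frac12-\frac1q .
\]
Thus $q=2,\ \frac{2(d+3)}{d+1},\ \frac{2(d+1)}{d-1},\ \frac{2d}{d-2},\ \infty$ correspond to $r=\infty,\ d+3,\ d+1,\ d,\ 2$. Table~\ref{table} lists four conditions on a point of phase space, with the exponents attached to them.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|c|}
\hline
cond & Assumption on $(x_0,\xi_0)$ & $s_{\rm cond}$ & $\alpha_{\rm cond}$\\
\hline\hline
ellip & $p(x_0,\xi_0)\neq E$ & $\frac dr-1$ & $\frac q2$\\ \hline
gene & none & $\max\{\frac d{2r},\frac dr-\frac12\}$ & $\alpha_{\rm gene}$\\ \hline
Sogge & $d\geq2$, $p(x_0,\xi_0)=E$, $\xi_0\neq0$ & $\max\{\frac{d-1}{2r},\frac dr-\frac12\}$ & $\alpha_{\rm Sogge}$\\ \hline
TP & $d\geq2$, $\xi_0=0$, $V(x_0)=E$, $\nabla V(x_0)\neq0$ & $\max\{s_{\rm Sogge},\frac{2d}{3r}-\frac16\}$ & $\alpha_{\rm Sogge}$\\ \hline
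\end{tabular}
\caption{Conditions and exponents.}\label{table}
\end{table}

The Schatten exponents are
\[
\alpha_{\rm Sogge}=\begin{cases}\frac{2q}{q+2}&\text{if } r\geq d+1,\\[2pt] \frac{(d-1)q}{2d}&\text{if } r\leq d+1,\end{cases}
\qquad
\alpha_{\rm gene}=\begin{cases}\frac{2q}{q+2}&\text{if } r\geq d+1,\\[2pt] \frac{2q}{d(q-2)}&\text{if } d\leq r\leq d+1,\\[2pt] \frac{(d-2)q}{2d}&\text{if } r\leq d,\end{cases}
\quad(d\geq3),
\]
with $\alpha_{\rm gene}=q/2$ if $d=1$ and $\alpha_{\rm gene}=\alpha_{\rm Sogge}$ if $d=2$. The power of the logarithm is $t_{\rm cond}=0$, except that $t_{\rm gene}=\frac12-\frac3q$ when $d=2$ and $q>6$.

\begin{main}[Spectral clusters]\label{thm:cluster}
Let $E\in\R$ and $\varepsilon>0$.

\smallskip\noindent\underline{Upper bounds.} There are $C,h_0>0$ such that, for all $0<h\leq h_0$, all $2\leq q\leq\infty$ and all bounded $\gamma\geq0$, the density $\rho$ of $\Pi_{E,h}\gamma\Pi_{E,h}$ satisfies:
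\begin{itemize}
\item[(o)] $\norm{\rho}_{L^{q/2}(\{V>E+\varepsilon\})}=\OO(h^\infty)\norm{\gamma}_{L^2\to L^2}$;
\item[(i)] $\norm{\rho}_{L^{q/2}(\R^d)}\leq C\log(1/h)^{2t_{\rm gene}}h^{-2s_{\rm gene}}\Sch{\gamma}{\alpha_{\rm gene}}$;
\item[(ii)] if $d\geq2$, $\norm{\rho}_{L^{q/2}(\{|V-E|>\varepsilon\})}\leq Ch^{-2s_{\rm Sogge}}\Sch{\gamma}{\alpha_{\rm Sogge}}$;
\item[(iii)] if $d\geq2$ and $\nabla V\neq0$ on $\{V=E\}$, $\norm{\rho}_{L^{q/2}(\R^d)}\leq Ch^{-2s_{\rm TP}}\Sch{\gamma}{\alpha_{\rm Sogge}}$.
\end{itemize}

\noindent\underline{Optimality.} Let $d\geq2$ and $E-3\varepsilon>\min V$. There is $c>0$ such that, for every small $h$, some $E_h\in[E-2\varepsilon,E+2\varepsilon]$ has the following property: $\gamma_h:=\Pi_{E_h,h}$ has rank at least $ch^{1-d}$, and for all $2\leq q\leq\infty$
\[
\norm{\rho_{\gamma_h}}_{L^{q/2}(\{V<E_h-\varepsilon\})}\geq c\,h^{-2s_{\rm Sogge}}\Sch{\gamma_h}{\alpha_{\rm Sogge}}.
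\]
\end{main}

\begin{main}[Microlocalized quasimodes]\label{thm:micro}
Let $(x_0,\xi_0)$ satisfy one of the conditions of Table~\ref{table}, and let $s,t,\alpha$ be the corresponding exponents. There is a neighborhood of $(x_0,\xi_0)$ such that, for every real $\chi\in\Cc(\R^{2d})$ supported in it, for small $h$, for all $2\leq q\leq\infty$ and all bounded $\gamma\geq0$,
\[
\norm{\rho_{\chi^\w\gamma\chi^\w}}_{L^{q/2}(\R^d)}\leq C\log(1/h)^{2t}h^{-2s}\Big(\Sch{\gamma}{\alpha}+\frac1{h^2}\Sch{(P-E)\gamma(P-E)}{\alpha}\Big).
\]
Here $\chi^\w=\chi^\w(x,hD)$ is the Weyl quantization, and $C$ does not depend on $h$, $q$ or $\gamma$.
\end{main}

These statements contain Theorems 1, 2 and 7.2 of \cite{Ng}. The exponents $s$ and $\alpha$ are the same, and our $t$ is never larger. In particular (iii) has no logarithm at $q=\frac{2(d+3)}{d+1}$, and the lower bound needs neither a flatness assumption nor a subsequence. The body of \cite{Ng} also treats symbols other than $|\xi|^2+V$ and surveys one-body examples. We do not consider these.

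Whether the logarithm in (iii) is needed for a single function was asked in \cite{KTZ}. For the harmonic oscillator it was removed by Jeong, Lee and Ryu \cite{JLR} when $d\geq3$. The case $d=2$ is due to Xie and Zhang \cite{XZ} and, independently, to Jeong, Lee and Ryu (see the account in \cite{XZ}). We know of no earlier result for general potentials.

The proof in \cite{Ng} takes the one-body theorems of \cite{KTZ} as input and establishes Strichartz inequalities in Schatten spaces. These are applied once with an artificial time, and once after a microlocal factorization that turns a space variable into a time. Near a turning point the operator is put in normal form, and space is cut into strips and boxes which are rescaled and summed. None of these steps is used below. We write a smoothed projector as a time integral of the propagator and read all the estimates from its WKB kernel. Part (i) then follows from the dispersive bound by integrating in time, except at $r=d$, where we use the Keel--Tao inequality.

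For (ii) and (iii) we must gain from the oscillation in time as well. The obstacle is a caustic, which occurs roughly when the initial and final momenta of a trajectory are orthogonal. We therefore split momentum space into finitely many narrow cones \emph{before} forming $TT^*$, so that both momenta lie in the same cone. One kernel bound (Lemma~\ref{lem:kernel}) then covers the bulk, each dyadic scale near the turning points, and the interaction between two different scales.

Several ingredients come from earlier work. The dual formulation and the interpolation between operator and Hilbert--Schmidt norms are those of Frank and Sabin \cite{FS1,FS2}, and the dyadic layers are those of Koch and Tataru \cite{KoT}. Avoiding conjugate points by a microlocal partition and $TT^*$ is an idea of Guillarmou, Hassell and Sikora \cite{GHS}. The weak interaction of distant layers was found for the harmonic oscillator in \cite{JLR}, and our cones play a role similar to the separation of glancing modes in \cite{XZ}.

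Section~\ref{sec:review} collects the textbook tools. Section~\ref{sec:gene} proves the general estimate, and Section~\ref{sec:tp} the estimates in the bulk and around turning points. The upper bounds of Theorems~\ref{thm:cluster} and~\ref{thm:micro} are deduced in Section~\ref{sec:app}, and the lower bound is proved in Section~\ref{sec:opt}.

\section{Tools from density matrices and semiclassical analysis}\label{sec:review}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of $h$, of the dyadic parameters and of the functions involved. The letters $W,W'$ denote simple functions of bounded support, $\norm{W}_r$ is the $L^r$ norm, and $\norm{T}=\Sch{T}{\infty}$ is the operator norm. We let $\beta$ be the exponent conjugate to $\alpha$. In all four cases $\alpha\leq q/2$, that is, $2\beta\geq r$.

\subsection{Density matrices}

Since $(q/2)'=r/2$, H\"older's inequality in Schatten classes gives, as in \cite{FS1},
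\begin{equation}\label{eq:dual}
\norm{\rho_{T\gamma T^*}}_{L^{q/2}(\Omega)}=\sup_W\Sch{WT\sqrt\gamma}{2}^2\leq\sup_W\Sch{WT}{2\beta}^2\,\Sch{\gamma}{\alpha},
\end{equation}
where $W$ is supported in $\Omega$ and $\norm{W}_r\leq1$. So our task is to bound $\Sch{WT}{2\beta}^2=\Sch{WTT^*\overline W}{\beta}$.

We use the three lines theorem for Schatten classes \cite[Ch.~III, \S13]{GK}, \cite[Thm.~2.9]{Si}. Suppose that a bounded analytic family $T_z$, $0\leq\Re z\leq1$, satisfies $\Sch{T_z}{\beta_i}\leq M_i$ on the lines $\Re z=i$, $i=0,1$. Then, for $0<\vartheta<1$,
\[
\Sch{T_\vartheta}{\beta}\leq M_0^{1-\vartheta}M_1^\vartheta,\qquad \frac1\beta=\frac{1-\vartheta}{\beta_0}+\frac\vartheta{\beta_1}.
\]
In particular, bounds from $L^r$ spaces to Schatten classes for $W\mapsto WT$ or $(W,W')\mapsto WTW'$ can be interpolated.

\begin{lemma}\label{lem:interp}
Let $W,W'$ be supported in $\Omega\subset\R^d$.
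\begin{itemize}
\item[(a)] If $\norm{\one_\Omega T}^2\leq M_0$ and $TT^*(x,x)\leq M_1$ on $\Omega$, then for $2\leq r\leq\infty$
\[
\Sch{WT}{r}^2\leq M_0^{1-2/r}M_1^{2/r}\norm{W}_r^2 .
\]
\item[(b)] Let $2\leq r<\infty$. Consider finitely many integral operators $K_n$ and numbers $\tau_n>0$. Assume that
\[
\Big\lVert\one_\Omega\sum_nc_n\tau_n^{-1}K_n\one_\Omega\Big\rVert\leq M_0\ \text{ if all }|c_n|=1,\qquad
\sum_n\tau_n^{r/2-1}|K_n(x,y)|\leq M_1\ \text{ on }\Omega\times\Omega.
\]
Then $\Sch{W\sum_nK_nW'}{r}\leq M_0^{1-2/r}M_1^{2/r}\norm{W}_r\norm{W'}_r$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), interpolate between $r=\infty$ and $r=2$, where $\Sch{WT}{2}^2=\int|W(x)|^2TT^*(x,x)\,dx$. For (b), we may take $W,W'\geq0$ of norm one in $L^r$. The operator
\[
W^{rz/2}\sum_n\tau_n^{rz/2-1}K_n\,W'^{\,rz/2}
\]
has operator norm at most $M_0$ if $\Re z=0$, and Hilbert--Schmidt norm at most $M_1$ if $\Re z=1$. Take $z=2/r$.
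\end{proof}

\subsection{Functional calculus and propagator}

An operator is \emph{negligible} if its kernel is $\OO(h^\infty)$ in the Schwartz space. For such a $T$, Lemma~\ref{lem:interp}(a) gives $\Sch{WT}{r}=\OO(h^\infty)\norm{W}_r$. Besides the usual symbolic calculus, we use two classical results. We write $B_R$ for the open ball of radius $R$ centered at $0$.

\begin{prop}[Functional calculus, \cite{HR}, {\cite[Ch.~8]{DS}}]\label{prop:calc}
If $g\in\Cc(\R)$, the Weyl symbol of $g(P)$ has an expansion $\sum_{j\geq0}h^jg_j$ in the Schwartz space. Here $g_0=g\circ p$, and $g_j$ is supported in $\supp(g'\circ p)$ for $j\geq1$.
\end{prop}

\begin{prop}[WKB parametrix, {\cite[Ch.~10]{DS}, \cite[\S10.2]{Zw}}]\label{prop:wkb}
Let $g\in\Cc(\R)$ and $\supp(g\circ p)\subset B_R\times B_R$. There is $\delta_0>0$ such that, uniformly for $|t|\leq\delta_0$ and up to a negligible operator, $e^{-itP/h}g(P)$ has the kernel
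\[
h^{-d}\int e^{i(\phi(t,x,\eta)-y\cdot\eta)/h}a(t,x,\eta)\,d\eta .
\]
The amplitude $a$ is supported in $(x,\eta)\in B_R\times B_R$, and its derivatives are bounded uniformly in $h$. The phase $\phi$ is real, smooth and independent of $h$. On $B_R\times B_R$ it solves
\begin{equation}\label{eq:HJ}
\partial_t\phi+|\nabla_x\phi|^2+V(x)=0,\qquad\phi(0,x,\eta)=x\cdot\eta .
\end{equation}
\end{prop}

We may cut off $\phi-x\cdot\eta$ outside a larger ball, so that all the derivatives of $\phi$ of order at least two are bounded. Oscillatory integrals will be estimated only through the following form of non-stationary phase.

\begin{lemma}\label{lem:osc}
Let $b\in\Cc(\R^n)$ and let $\Psi$ be real and smooth. Assume that, on $\supp b$, all the derivatives of $b$ and all the derivatives of $\Psi$ of order at least two are $\OO(1)$. Then for every $N$
\[
\Big|\int e^{i\Psi}b\,\Big|\lesssim\int_{\supp b}\jap{\nabla\Psi}^{-N}.
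\]
Assume also that $\supp b\cap\{|\nabla\Psi|\leq\Lambda\}$ has measure $\OO(\Lambda^n)$ for all $\Lambda\geq1$. Then the integral is $\OO(1)$, and it is $\OO(\Lambda_0^{-N})$ if $|\nabla\Psi|\geq\Lambda_0$ on $\supp b$.
\end{lemma}

\begin{proof}
The operator $\jap{\nabla\Psi}^{-2}(1-i\nabla\Psi\cdot\nabla)$ fixes $e^{i\Psi}$. Its coefficients and all their derivatives are $\OO(\jap{\nabla\Psi}^{-1})$. Integrate by parts $N$ times. For the last two claims, sum over dyadic values of $\jap{\nabla\Psi}$.
\end{proof}

\subsection{The smoothed projector}\label{sec:smooth}

Let $I$ be a compact interval and $E\in I$. All the bounds in Sections~\ref{sec:gene} and~\ref{sec:tp} are uniform in $E\in I$. Fix $f\in\Cc(\R,[0,1])$ equal to $1$ near $I$, and apply Proposition~\ref{prop:wkb} to $g=f^2$, with $R\geq1$. Let $\delta\leq\min(\delta_0,1)$ be small. It will be chosen in terms of $\phi$ and, in Section~\ref{sec:tp}, of a constant $\varepsilon$.

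Take an even $\omega_1\geq0$ in $\Cc((-\delta/2,\delta/2))$ with integral one. Put $\omega:=\omega_1*\omega_1$ and
\[
Q:=\frac{P-E}h,\qquad U(t):=e^{-itQ}f(P)^2,\qquad A:=\int\omega_1(t)e^{-itQ}f(P)\,dt .
\]
Then $A=A^*$, $\norm A\leq1$ and $A^2=\int\omega(t)U(t)\,dt$. As $\int\omega_1(t)\cos(t\lambda)\,dt\geq\frac12$ for $|\lambda|\leq1$, we have $\Pi_{E,h}\leq4A^2$ for small $h$. Therefore
\begin{equation}\label{eq:dom}
\Sch{W\Pi_{E,h}}{2\beta}\leq2\Sch{WA}{2\beta}.
\end{equation}

The phase of $U(t)$ is $\Phi:=\phi(t,x,\eta)-y\cdot\eta+Et$. We regard $x,y$ as parameters and set
\[
\xi=\xi(t,\eta):=\nabla_x\phi(t,x,\eta),\qquad v:=\nabla V(x).
\]
Classically, $\eta$ is the initial momentum and $\xi$ the final one. By \eqref{eq:HJ}, $\phi=x\cdot\eta-t\,p(x,\eta)+t^2\eta\cdot v+\OO(t^3)$. Hence, for $x,\eta\in B_R$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
\partial_t\Phi&=E-V(x)-|\xi|^2,\\
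\xi&=\eta-tv+t^2\mathcal R_1,\\
\nabla_\eta\Phi&=x-y-2t\eta+t^2v+t^3\mathcal R_2,
\end{aligned}
\end{equation}
where $\mathcal R_1,\mathcal R_2$ and their derivatives are bounded.

\section{General $L^p$ estimates}\label{sec:gene}

\subsection{Statement of the result}

\begin{thm}\label{thm:gene}
Let $d\geq1$ and $\beta=\alpha_{\rm gene}'$. For small $h$, all $E\in I$ and all $2\leq r\leq\infty$,
\[
\Sch{W\Pi_{E,h}}{2\beta}\lesssim\log(1/h)^{t_{\rm gene}}h^{-s_{\rm gene}}\norm W_r .
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:gene}}

We start from the dispersive bound
\begin{equation}\label{eq:disp}
|U(t)(x,y)|\lesssim h^{-d/2}(h+|t|)^{-d/2},\qquad|t|\leq\delta .
\end{equation}
It is trivial for $|t|\leq h$. For $|t|\geq h$, note that $\partial_\eta^2\Phi=-2t\,\mathrm{Id}+\OO(t^3)$ and that the higher $\eta$-derivatives are $\OO(t^3)$. So \eqref{eq:disp} follows from Lemma~\ref{lem:osc}, with $\eta$ measured in units of $(h/|t|)^{1/2}$.

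By \eqref{eq:dom} it is enough to estimate $WA$. The exponents $s_{\rm gene}$, $t_{\rm gene}$ and $1/\beta$ are affine in $1/r$ between the following end-points, so interpolation gives the other cases.

\paragraph{End-point $r=\infty$, $\beta=\infty$.} This is $\norm A\leq1$.

\paragraph{End-point $r=2$, $\beta=1$.} We use Lemma~\ref{lem:interp}(a). Integrating \eqref{eq:disp} in $t$ bounds $A^2(x,x)$ by a constant times $h^{-1/2}$ if $d=1$, $h^{-1}\log(1/h)$ if $d=2$, and $h^{1-d}$ if $d\geq3$.

\paragraph{End-point $r=\beta=d+1$, for $d\geq2$.} Lemma~\ref{lem:interp}(b) with a single term gives
\[
\Sch{WU(t)\overline W}{r}\lesssim|ht|^{-d/r}\norm W_r^2 .
\]
Since $r>d$, we can integrate in $t$ and get $\Sch{WA^2\overline W}{r}\lesssim h^{-d/r}\norm W_r^2$.

\paragraph{End-point $r=d$, $\beta=\infty$, for $d\geq3$.} This is a one-body bound. The theorem of Keel and Tao \cite[Thm.~1.2]{KeT} states the following for $d\geq3$. If $T(t)$ is uniformly bounded on $L^2$ and $\norm{T(t)T(t')^*}_{L^1\to L^\infty}\lesssim|t-t'|^{-d/2}$, then $\norm{T(t)u}_{L^2_tL^{2d/(d-2)}_x}\lesssim\norm u_2$. By \eqref{eq:disp} it applies to $T(t)=\one(|t|\leq h\delta/2)\,e^{-itQ/h}f(P)$. Changing the time variable and using the Cauchy--Schwarz inequality, we obtain $\norm{Au}_{2d/(d-2)}\lesssim h^{-1/2}\norm u_2$. Hence $\norm{WA}\lesssim h^{-1/2}\norm W_d$.\qed

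\section{$L^p$ estimates in the bulk and around turning points}\label{sec:tp}

\subsection{Statement of the result}

\begin{thm}\label{thm:tp}
Let $d\geq2$, $\beta=\alpha_{\rm Sogge}'$ and $0<\varepsilon\leq1$. Let $\Omega\subset\R^d$ be bounded and measurable, and assume one of the following:
\begin{itemize}
\item[\rm(B)] $E-V\geq\varepsilon$ on $\Omega$ for all $E\in I$; in this case put $s:=s_{\rm Sogge}$;
\item[\rm(T)] $|\nabla V|\geq\varepsilon$ on $\Omega$; in this case put $s:=s_{\rm TP}$.
\end{itemize}
Then for small $h$, all $E\in I$, all $2\leq r\leq\infty$ and all $W$ supported in $\Omega$,
\[
\Sch{W\Pi_{E,h}}{2\beta}\lesssim h^{-s}\norm W_r .
\]
\end{thm}

\subsection{Notation for the proof of Theorem \ref{thm:tp}}

\begin{itemize}
\item \emph{Scales.} Let $\sigma_0:=\sqrt\varepsilon/3$ in case (B) and $\sigma_0:=h^{1/3}$ in case (T). Put $\sigma_j:=2^j\sigma_0$ for $0\leq j\leq J$, where $J$ is the first index with $\sigma_J\geq R$. For small $h$ we have $h^{1/3}\leq\sigma_j\lesssim1$.

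\item \emph{Cones.} Take a real $\zeta\in\Cc(B_2)$ equal to $1$ on $B_1$. Write $\zeta-\zeta(2\,\cdot)$ as a finite sum of real functions $m\in\Cc(\R^d)$ such that
\begin{equation}\label{eq:cone}
\tfrac12\leq|\xi|\leq2\quad\text{and}\quad\xi\cdot\eta\geq\tfrac12|\xi||\eta|\qquad\text{for all }\xi,\eta\in\supp m .
\end{equation}
Put $m_0:=\zeta(hD/\sigma_0)$ and, for a given $m$, put $m_j:=m(hD/\sigma_j)$ for $j\geq1$. Then
\begin{equation}\label{eq:LP}
A=m_0A+\sum_m\sum_{j=1}^Jm_jA+\big(1-\zeta(hD/\sigma_J)\big)A .
\end{equation}
By Proposition~\ref{prop:calc}, the last term is a negligible operator times a contraction, and we discard it. \emph{From now on $m$ is fixed.}

\item \emph{Layers.} Put $L_0:=\emptyset$ and $L_j:=\{x\in\Omega:\sigma_j^2/8\leq E-V(x)\leq8\sigma_j^2\}$ for $j\geq1$.

\item \emph{Time cutoffs.} Take $\theta\in\Cc((-2,2))$ equal to $1$ on $[-1,1]$ and with $\int\theta=0$. Then $\varphi:=\theta-\theta(2\,\cdot)$ is supported in $\frac12\leq|t|\leq2$ and also has integral zero.
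\end{itemize}

\subsection{Proof of Theorem \ref{thm:tp}}

\paragraph{Step 1. The localized propagator.}
Let $j=k\geq0$, or $k\geq1$ and $j\geq k+4$. Write $\sigma:=\sigma_j$ and $\nu:=\sigma_k$. When $j=0$, read $\zeta$ for $m$. We claim that for any $N$, uniformly in $x$, $y$ and $|t|\leq\delta$,
\begin{equation}\label{eq:rep}
\begin{gathered}
\big(m_kU(t)m_j\big)(x,y)=h^{-d}\int e^{i\Phi/h}\,b\,d\eta+\OO(h^N),\\
b=m(\eta/\sigma)\sum_\iota(\partial^\iota m)(\xi/\nu)\,a_\iota(t,x,\eta).
\end{gathered}
\end{equation}
The sum is finite, and the $a_\iota$ have the same support and boundedness properties as $a$.

The factor $m_j$ simply multiplies $a$ by $m(\eta/\sigma)$. For $m_k$, write $m(\xi)=\int\check m(z)e^{iz\cdot\xi}dz$ and put $\hbar:=h/\nu^2\leq h^{1/3}$. Taylor's formula for $\phi$ gives
\[
m_k\big(e^{i\phi/h}a\big)(x)=e^{i\phi(x)/h}\int\check m(z)\,e^{iz\cdot\xi/\nu}\Big(e^{i\hbar\,z\cdot H(x,\hbar\nu z)z}\,a(x+\hbar\nu z)\Big)dz,
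\]
where $H$ is a real matrix with bounded derivatives and $t,\eta$ are omitted. Expand the bracket in powers of $\hbar$. The remainder of order $n$ is $\OO(\hbar^n\jap z^{3n})$. The coefficients are polynomials in $z$, and each monomial $z^\iota$ produces a multiple of $(\partial^\iota m)(\xi/\nu)$. This proves \eqref{eq:rep}.

We take $N$ so large that the remainder is smaller than all the kernel bounds below, and we no longer write it.

Let $x\in\Omega$. On the support of $b$ we have, with constants independent of $\delta$,
\begin{equation}\label{eq:time}
|t|\lesssim\sigma,\qquad\text{and moreover}\quad|t|\gtrsim\sigma\ \text{ if }j\geq k+4 .
\end{equation}
Indeed, in case (B) we take $\delta\leq\sigma_0$. In case (T), \eqref{eq:taylor} gives $\varepsilon|t|/2\leq|\xi-\eta|\leq4\sigma$ if $\delta$ is small. If $j\geq k+4$, then $\sigma/4\leq|\xi-\eta|\lesssim|t|$ in both cases.

Since $\norm{m_jU(t)m_j}\lesssim1$ and $\Omega$ is bounded, \eqref{eq:time} already gives the $L^2$ estimate
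\begin{equation}\label{eq:L2}
\norm{\one_\Omega m_jA}^2=\Big\lVert\int\omega(t)\,\one_\Omega m_jU(t)m_j\one_\Omega\,dt\Big\rVert\lesssim\sigma_j,\qquad0\leq j\leq J .
\end{equation}

\paragraph{Step 2. The kernel estimate.}
Let now $k\geq1$. Put $\tau_n:=2^nh/\sigma^2$, $\varphi_0(t):=\theta(t/\tau_0)$ and $\varphi_n(t):=\varphi(t/\tau_n)$ for $n\geq1$. These functions add up to $1$, so that
\[
m_kA^2m_j=\sum_{n\geq0}K_n,\qquad K_n:=\int\omega(t)\varphi_n(t)\,m_kU(t)m_j\,dt .
\]
The sum has $\OO(\log(1/h))$ nonzero terms.

\begin{lemma}\label{lem:kernel}
For $x,y\in\Omega$,
\[
|K_n(x,y)|\lesssim(h\tau_n)^{-(d-1)/2}(\sigma\nu)^{-1/2}.
\]
If $j=k$ and $|x-y|\notin[\tau_n\sigma/8,\,9\tau_n\sigma]$, the bound holds with an extra factor $2^{-n}$.
\end{lemma}

\begin{proof}
For $n=0$, taking absolute values gives $h^{-d}\sigma^d\tau_0=(h\tau_0)^{-(d-1)/2}\sigma^{-1}$, which suffices.

Let $n\geq1$ and $\tau:=\tau_n$. We treat the part $t>0$ of the integral; the part $t<0$ is identical. We may assume that the amplitude $\omega\varphi_nb$ is not zero. Then $\tau\leq2\delta$, and by \eqref{eq:time} we have $\tau\lesssim\sigma$, and also $\tau\gtrsim\sigma$ unless $\nu=\sigma$. We apply Lemma~\ref{lem:osc} in the variables $(t,\eta)$, measured in the units
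\[
\ell_t:=\Big(\frac{h\tau}{\sigma\nu}\Big)^{1/2},\qquad\ell_\eta:=\Big(\frac h\tau\Big)^{1/2}.
\]
Note that $h^{-d}\ell_t\ell_\eta^d$ is exactly the claimed bound.

\smallskip\emph{Derivatives.} We have
\[
\ell_t\lesssim\min(\tau,\nu),\qquad\ell_\eta\lesssim\nu .
\]
If $\nu=\sigma$, this follows from $h/\sigma^2\leq\tau\lesssim\sigma$. Otherwise it follows from $\tau\sim\sigma\geq\nu$ and $h\leq\nu^3$. Hence the rescaled amplitude has bounded derivatives.

On its support, the first derivatives of $\partial_t\Phi=E-V(x)-|\xi|^2$ are $\OO(\nu)$ and the higher ones are $\OO(1)$. The pure $\eta$-derivatives of $\Phi$ of order at least two are $\OO(\tau)$. Now $\nu\ell_t^2$, $\nu\ell_t\ell_\eta$ and $\tau\ell_\eta^2$ are all $\OO(h)$, and $\ell_t,\ell_\eta\lesssim\nu$. So the rescaled derivatives of $\Phi/h$ of order at least two are bounded.

\smallskip\emph{Sublevel sets.} Let $Z_\Lambda$ be the part of the support where $\ell_t|\partial_t\Phi|+\ell_\eta|\nabla_\eta\Phi|\leq\Lambda h$. We must show that $|Z_\Lambda|\lesssim\Lambda^{d+1}\ell_t\ell_\eta^d$. Take two points $(t,\eta)$, $(t',\eta')$ of $Z_\Lambda$, put $\xi':=\xi(t',\eta')$, and write $[F]:=F(t,\eta)-F(t',\eta')$. By \eqref{eq:taylor},
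\begin{equation}\label{eq:diff1}
[\nabla_\eta\Phi]=-(t+t')\big([\eta]-[t]v\big)-[t](\eta+\eta')+\OO\big(\tau^2|[t]|+\tau^3|[\eta]|\big).
\end{equation}
For small $\delta$ this implies
\begin{equation}\label{eq:diff2}
\tau|[\eta]|\lesssim|[\nabla_\eta\Phi]|+\sigma|[t]| .
\end{equation}
Again by \eqref{eq:taylor}, $[\eta]-[t]v=[\xi]+\OO(\tau|[t]|+\tau^2|[\eta]|)$. Insert this in \eqref{eq:diff1} and use \eqref{eq:diff2} in the error term. We get
\[
[t](\eta+\eta')=-(t+t')[\xi]+\OO\big(|[\nabla_\eta\Phi]|+\tau^2|[t]|\big).
\]
Now take the scalar product with $\xi+\xi'$, a vector of length at most $4\nu$. On the right, $[\xi]\cdot(\xi+\xi')=|\xi|^2-|\xi'|^2=-[\partial_t\Phi]$. On the left, the cone condition \eqref{eq:cone} gives $(\eta+\eta')\cdot(\xi+\xi')\geq\sigma\nu/2$. Thus
\[
\sigma\nu|[t]|\lesssim\tau|[\partial_t\Phi]|+\nu|[\nabla_\eta\Phi]|+\nu\tau^2|[t]| .
\]
The constants here do not depend on $\delta$, and $\tau^2\lesssim\delta\sigma$. So the last term is absorbed if $\delta$ is small, and
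\[
|[t]|\lesssim\frac{\tau}{\sigma\nu}\,\frac{\Lambda h}{\ell_t}+\frac1\sigma\,\frac{\Lambda h}{\ell_\eta}=\Lambda\ell_t\big(1+\sqrt{\nu/\sigma}\big)\leq2\Lambda\ell_t .
\]
If $t=t'$, then \eqref{eq:diff2} gives $|[\eta]|\lesssim\Lambda h/(\tau\ell_\eta)=\Lambda\ell_\eta$. The bound on $|Z_\Lambda|$ follows from Fubini's theorem, and Lemma~\ref{lem:osc} proves the first claim.

\smallskip\emph{The extra factor.} By \eqref{eq:taylor}, $\nabla_\eta\Phi=x-y-t(\xi+\eta)+\OO(\tau^3)$. If $j=k$, then \eqref{eq:cone} gives $\tau\sigma/4\leq|t(\xi+\eta)|\leq8\tau\sigma$. For the stated values of $|x-y|$ and small $\delta$ we thus have $|\nabla_\eta\Phi|\gtrsim\tau\sigma$. The rescaled gradient is then $\gtrsim\ell_\eta\tau\sigma/h=2^{n/2}$, and Lemma~\ref{lem:osc} concludes the proof.
\end{proof}

\paragraph{Step 3. Schatten bounds for one pair of scales.}
Let $\mu(r)$ and $\kappa(r)$ be the functions which are affine in $1/r$ on $[2,d+1]$ and on $[d+1,\infty]$, with the following values. The exponents $1/\beta$ and $s_{\rm Sogge}$ are of the same form.
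\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
r&\beta&2s_{\rm Sogge}&\mu&\kappa\\ \hline
2&1&d-1&d-2&0\\
d+1&d+1&\frac{d-1}{d+1}&-\frac2{d+1}&\frac{d-1}{2(d+1)}\\
\infty&\infty&0&1&0
\end{array}
\]

\begin{lemma}\label{lem:block}
Let $j,k\geq1$ with $j=k$ or $|j-k|\geq4$. For $2\leq r\leq\infty$ and $W,W'$ supported in $\Omega$,
\[
\Sch{Wm_kA^2m_jW'}{\beta}\lesssim h^{-2s_{\rm Sogge}}(\sigma_j\sigma_k)^{\mu/2}\,2^{-\kappa|j-k|}\norm W_r\norm{W'}_r .
\]
\end{lemma}

\begin{proof}
By interpolation it suffices to treat the three rows of the table. By taking adjoints we may assume $j\geq k$. The case $r=\infty$ follows from \eqref{eq:L2}.

For $r=2$, sum Lemma~\ref{lem:kernel} over $n$, with $k=j$. As $d\geq2$, the sum is geometric and gives $(m_jA^2m_j)(x,x)\lesssim h^{1-d}\sigma_j^{d-2}$ on $\Omega$. Therefore
\begin{equation}\label{eq:HS}
\Sch{Wm_jA}{2}^2\lesssim h^{1-d}\sigma_j^{d-2}\norm W_2^2,
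\end{equation}
and the claim follows from the Cauchy--Schwarz inequality.

Let $r=d+1$ and $j=k$. We use Lemma~\ref{lem:interp}(b). Given $x,y$, only $\OO(1)$ values of $n$ lack the extra factor in Lemma~\ref{lem:kernel}. Hence
\[
\sum_n\tau_n^{(d-1)/2}|K_n(x,y)|\lesssim h^{-(d-1)/2}\sigma^{-1}.
\]
Since $\int\varphi=0$, we have $|\widehat\varphi(\lambda)|\lesssim\min(|\lambda|,|\lambda|^{-1})$. So $\sum_nc_n\tau_n^{-1}\varphi_n$ has a bounded Fourier transform when $|c_n|=1$. The same holds after multiplication by $\omega$, because $\widehat\omega\in L^1$. By the spectral theorem, $\norm{\sum_nc_n\tau_n^{-1}K_n}\lesssim1$. We obtain the constant $(h^{-(d-1)/2}\sigma^{-1})^{2/(d+1)}$, as claimed.

Finally let $r=d+1$ and $j\geq k+4$. By \eqref{eq:time}, only $\OO(1)$ values of $n$ contribute, and they have $\tau_n\sim\sigma$. On $\Omega$, the operator $m_kA^2m_j$ thus has a kernel $\OO((h\sigma)^{-(d-1)/2}(\sigma\nu)^{-1/2})$. By \eqref{eq:L2}, its norm is $\OO((\sigma\nu)^{1/2})$. Lemma~\ref{lem:interp}(b) with a single term gives the constant
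\[
(\sigma\nu)^{\frac{d-1}{2(d+1)}}(h\sigma)^{-\frac{d-1}{d+1}}(\sigma\nu)^{-\frac1{d+1}}
=h^{-\frac{d-1}{d+1}}(\sigma\nu)^{-\frac1{d+1}}\Big(\frac\nu\sigma\Big)^{\frac{d-1}{2(d+1)}}.\qedhere
\]
\end{proof}

The table gives $2s_{\rm Sogge}-\mu/3=\frac{4d}{3r}-\frac13$ for every $r$. Since $\sigma_0\leq\sigma_j\lesssim1$, we have in both cases (B) and (T)
\begin{equation}\label{eq:max}
h^{-2s_{\rm Sogge}}\sigma_j^\mu\lesssim h^{-2s}\qquad\text{for all }j .
\end{equation}

\paragraph{Step 4. Estimates away from the layers.}
We claim that for $0\leq j\leq J$, $\sigma=\sigma_j$ and any $N$,
\begin{equation}\label{eq:off}
(m_jA^2m_j)(x,x)\lesssim\sigma(\sigma/h)^d(\sigma^3/h)^{-N},\qquad x\in\Omega\setminus L_j .
\end{equation}
By \eqref{eq:time}, the amplitude in \eqref{eq:rep} is supported in a set of $(t,\eta)$ of measure $\OO(\sigma^{d+1})$. This proves \eqref{eq:off} when $j=0$ in case (T), since then $\sigma^3=h$.

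In all the other cases $|\partial_t\Phi|=|E-V(x)-|\xi|^2|\geq\sigma^2/8$ on the support. We then apply Lemma~\ref{lem:osc} in the variable $t$ alone, with the unit $(h/\sigma)^{1/2}\leq\sigma$. Its hypotheses hold because $\partial_t^2\Phi=\OO(\sigma)$ and the higher derivatives are $\OO(1)$. The rescaled gradient is $\gtrsim(\sigma^3/h)^{1/2}$, which gives \eqref{eq:off}.

Fix $2\leq r<\infty$ and take $N$ large. From \eqref{eq:L2}, \eqref{eq:off} and Lemma~\ref{lem:interp}(a) we get
\begin{equation}\label{eq:offsum}
\sum_{j=0}^J\Sch{W\one_{\Omega\setminus L_j}m_jA}{r}\lesssim\sum_{j=0}^J\sigma_j^{1/2}\Big(\frac{\sigma_j}h\Big)^{d/r}\Big(\frac{\sigma_j^3}h\Big)^{-N/r}\norm W_r\lesssim h^{-s}\norm W_r .
\end{equation}
Indeed the sum is geometric and is controlled by its first term. This term is $\OO(1)$ in case (B), and equals $h^{\frac16-\frac{2d}{3r}}$ in case (T). As $2\beta\geq r$, \eqref{eq:offsum} also holds in $\mathfrak S^{2\beta}$.

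\paragraph{Step 5. The sum over the layers.}
The exponents $s$ and $1/\beta$ are affine in $1/r$ between consecutive points of $\{2,d,d+1,d+3,\infty\}$, and the case $r=\infty$ is trivial. So we may fix $r\in\{2,d,d+1,d+3\}$. By \eqref{eq:dom}, \eqref{eq:LP} and \eqref{eq:offsum}, it remains to estimate
\[
B:=\sum_jW_jm_jA,\qquad W_j:=W\one_{L_j}.
\]
We may let $j\geq1$ run over a single residue class modulo $4$. The sets $L_j$ are then disjoint.

If $r=2$, then \eqref{eq:HS} and \eqref{eq:max} give $\Sch B2^2=\sum_j\Sch{W_jm_jA}{2}^2\lesssim h^{-2s}\norm W_2^2$.

If $r>2$, then $\kappa>0$. Write
\[
BB^*=\sum_{l\in4\Z}\ \sum_jW_jm_jA^2m_{j+l}\overline{W_{j+l}} .
\]
For fixed $l$, the terms of the inner sum have mutually orthogonal ranges, and so do their adjoints. The $\beta$-th powers of their $\mathfrak S^\beta$ norms therefore add up. By Lemma~\ref{lem:block}, \eqref{eq:max} and the Cauchy--Schwarz inequality,
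\[
\Sch{BB^*}{\beta}\lesssim h^{-2s}\sum_l2^{-\kappa|l|}\Big(\sum_j\norm{W_j}_r^\beta\norm{W_{j+l}}_r^\beta\Big)^{1/\beta}
\lesssim h^{-2s}\Big(\sum_j\norm{W_j}_r^{2\beta}\Big)^{1/\beta}.
\]
Since $2\beta\geq r$ and the $W_j$ have disjoint supports, the right side is at most $h^{-2s}\norm W_r^2$. This proves Theorem~\ref{thm:tp}.\qed

\begin{rmk}
The decay in $|j-k|$ matters where $\mu$ vanishes, that is, at $r=d+3$ and at $r=d$. At $r=d+3$ it removes the logarithm. For $d\geq3$ it is needed at $r=d$ as well. There the terms of the dyadic sum at the end of \cite[Section~6]{Ng} all have the same size, so adding them one by one would also cost a logarithm. The endpoint Strichartz inequality avoids this loss, but only with $\alpha=1$.
\end{rmk}

\section{Applications to spectral clusters and quasimodes}\label{sec:app}

\subsection{Proof of the upper bounds in Theorem \ref{thm:cluster}}

\paragraph{(o) The forbidden region.}
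Take $g\in\Cc((E-\varepsilon,E+\varepsilon),[0,1])$ equal to $1$ near $E$. Then $\rho(x)\leq\norm\gamma\,g(P)(x,x)$. If $V(x)>E+\varepsilon$, all the symbols $g_j(x,\cdot)$ of Proposition~\ref{prop:calc} vanish. So $g(P)(x,x)=\OO(h^N\jap x^{-N})$ on this set, for every $N$.

\paragraph{(i) The general bound.} Combine \eqref{eq:dual} with Theorem~\ref{thm:gene}.

\paragraph{(ii) The bulk.} Use \eqref{eq:dual} and case (B) of Theorem~\ref{thm:tp} on the bounded set $\{V<E-\varepsilon\}$. Use (o) on $\{V>E+\varepsilon\}$.

\paragraph{(iii) The turning points.} By compactness, $|\nabla V|\geq\varepsilon'$ on $\{|V-E|\leq\varepsilon'\}$ for some $\varepsilon'>0$. Use \eqref{eq:dual} and case (T) of Theorem~\ref{thm:tp} on this set. Use (ii) on its complement, recalling that $s_{\rm Sogge}\leq s_{\rm TP}$.\qed

\subsection{Proof of Theorem \ref{thm:micro}}

Let $\Omega$ be a ball centered at $x_0$, and $I$ a compact interval centered at $p(x_0,\xi_0)$. Choose them so small that (B) holds in the case (Sogge), (T) holds in the case (TP), and $E\notin I$ in the case (ellip). Take $\psi\in\Cc(\Omega,[0,1])$ equal to $1$ near $x_0$. Take $g\in\Cc(\R,[0,1])$ supported in the interior of $I$ and equal to $1$ near its center. The neighborhood in the theorem is the interior of the set where $\psi(x)g(p(x,\xi))=1$. By Proposition~\ref{prop:calc}, $\chi^\w-\psi g(P)\chi^\w$ is then negligible.

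Put $Q=(P-E)/h$ and $\jap Q=(1+Q^2)^{1/2}$. The commutator $[Q,\chi^\w]$ is bounded uniformly in $h$, hence so is $\jap Q\chi^\w\jap Q^{-1}$. Therefore
\[
\Sch{W\chi^\w\jap Q^{-1}}{2\beta}\lesssim\Sch{W\psi g(P)\jap Q^{-1}}{2\beta}+\OO(h^\infty)\norm W_r .
\]
In the case (ellip) we have $g(P)^2\jap Q^{-2}\lesssim h^2g(P)^2$ and $g(P)^2(x,x)\lesssim h^{-d}$. By Lemma~\ref{lem:interp}(a), the right side is $\OO(h^{1-d/r})\norm W_r$. In the three other cases, the spectral theorem gives
\[
g(P)^2\jap Q^{-2}\lesssim\sum_{n\in\Z,\ E+nh\in I}\jap n^{-2}\,\Pi_{E+nh,h}.
\]
We multiply by $W\psi$ and its conjugate, take the $\mathfrak S^\beta$ norm, and apply Theorem~\ref{thm:gene} or~\ref{thm:tp} to each term. In all cases we obtain
\[
\Sch{W\chi^\w\jap Q^{-1}}{2\beta}\lesssim\log(1/h)^th^{-s}\norm W_r .
\]
Finally, $\Sch{W\chi^\w\sqrt\gamma}{2}\leq\Sch{W\chi^\w\jap Q^{-1}}{2\beta}\Sch{\jap Q\sqrt\gamma}{2\alpha}$, and
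\[
\Sch{\jap Q\sqrt\gamma}{2\alpha}^2=\Sch{\gamma+\sqrt\gamma\,Q^2\sqrt\gamma}{\alpha}\leq\Sch\gamma\alpha+\Sch{Q\gamma Q}{\alpha}.
\]
The equality in \eqref{eq:dual} ends the proof.\qed

\begin{rmk}
For Theorem~\ref{thm:micro} it is enough that $V$ be bounded below, with derivatives $\OO(\jap x^k)$. Indeed, define $\widetilde P$ and $\widetilde Q$ from a confining potential equal to $V$ on a large ball. Then $\jap{\widetilde Q}\chi^\w\jap Q^{-1}$ is still uniformly bounded, and the proof applies with $g(\widetilde P)\jap{\widetilde Q}^{-1}$ in place of $g(P)\jap Q^{-1}$.
\end{rmk}

\section{Optimality}\label{sec:opt}

We prove the lower bound in Theorem~\ref{thm:cluster}. As in \cite{FS2,Ng}, the example is a full cluster. We select it according to its mass in a fixed ball of the bulk, which makes any assumption on the level sets of $V$ unnecessary.

Fix a ball $\mathcal B\subset\{V<E-3\varepsilon\}$ and $g\in\Cc((E-\varepsilon,E+\varepsilon),[0,1])$ with $g(E)=1$. For small $h$, consider the energies $E_n:=E+2nh$, $n\in\Z$, which lie in $[E-2\varepsilon,E+2\varepsilon]$. Put
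\[
M_n:=\int_{\mathcal B}\Pi_{E_n,h}(x,x)\,dx,\qquad N_n:=\operatorname{rank}\Pi_{E_n,h}.
\]
There are $\OO(1/h)$ windows $[E_n-h,E_n+h]$. They cover $\supp g$, and each eigenvalue belongs to at most two of them. Apply Proposition~\ref{prop:calc} to $g$, and to a cutoff equal to $1$ on all the windows. This gives
\[
\sum_nM_n\geq\int_{\mathcal B}g(P)(x,x)\,dx\gtrsim h^{-d},\qquad\sum_n\big(N_n+h^{1-d}\big)\lesssim h^{-d}.
\]
Hence $M_n\gtrsim N_n+h^{1-d}$ for some $n$. Let $E_h:=E_n$ and $\gamma_h:=\Pi_{E_h,h}$. Then $N_n\geq M_n\gtrsim h^{1-d}$ and $\mathcal B\subset\{V<E_h-\varepsilon\}$.

For $\alpha=\alpha_{\rm Sogge}$ we have $2s_{\rm Sogge}=(d-1)/\beta$. By H\"older's inequality on $\mathcal B$,
\[
\norm{\rho_{\gamma_h}}_{L^{q/2}(\mathcal B)}\gtrsim M_n\gtrsim N_n+h^{1-d}\geq N_n^{1/\alpha}\,h^{(1-d)/\beta}=h^{-2s_{\rm Sogge}}\Sch{\gamma_h}{\alpha}.
\]
This is the desired bound. Since $N_n\to\infty$, the exponent $\alpha_{\rm Sogge}$ cannot be increased while $s_{\rm Sogge}$ is kept.\qed

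\begin{thebibliography}{99}
\small

\bibitem{CNS} J.-C. Cuenin, N.~N. Nguyen and X. Su, \emph{Spectral cluster bounds for orthonormal functions on manifolds with nonsmooth metrics}, arXiv:2505.05904.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{FS1} R.~L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. 139 (2017).

\bibitem{FS2} R.~L. Frank and J. Sabin, \emph{Spectral cluster bounds for orthonormal systems and oscillatory integral operators in Schatten spaces}, Adv. Math. 317 (2017); arXiv:1608.08299.

\bibitem{GK} I.~C. Gohberg and M.~G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, American Mathematical Society, 1969.

\bibitem{GHS} C. Guillarmou, A. Hassell and A. Sikora, \emph{Restriction and spectral multiplier theorems on asymptotically conic manifolds}, Anal. PDE 6 (2013); arXiv:1012.3780.

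\bibitem{HR} B. Helffer and D. Robert, \emph{Calcul fonctionnel par la transformation de Mellin et op\'erateurs admissibles}, J. Funct. Anal. 53 (1983).

\bibitem{JLR} E. Jeong, S. Lee and J. Ryu, \emph{Endpoint eigenfunction bounds for the Hermite operator}, J. Eur. Math. Soc. 26 (2024).

\bibitem{KeT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{KoT} H. Koch and D. Tataru, \emph{$L^p$ eigenfunction bounds for the Hermite operator}, Duke Math. J. 128 (2005); arXiv:math/0402261.

\bibitem{KTZ} H. Koch, D. Tataru and M. Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e 8 (2007); arXiv:math-ph/0603080.

\bibitem{Ng} N.~N. Nguyen, \emph{Fermionic semiclassical $L^p$ estimates}, J. Funct. Anal. 286 (2024); arXiv:2205.00722.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.

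\bibitem{So} C.~D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988).

\bibitem{XZ} G. Xie and C. Zhang, \emph{Sharp endpoint eigenfunction estimates for the two-dimensional Hermite operator}, arXiv:2608.08423.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
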